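# A short proof of the invariant subspace theorem for superharmonically weighted Dirichlet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahajji-El Idrissi, El-Fallah, Elmadani and Hanine proved that every nonzero invariant subspace of a superharmonically weighted Dirichlet space has the form $IH^2\cap[f]$, where $I$ is inner, $f$ is outer, and both $f$ and $If$ are multipliers. We give a short proof that quotes no theorem about Dirichlet spaces. It rests on a dilation estimate and on one inequality, which comes from $(1-|a|^2)(1-|b|^2)\ge0$.

## 1. Introduction

Let $dA$ and $dm$ be normalized Lebesgue measure on the unit disc $\mathbb D$ and the unit circle $\mathbb T$. Let $\omega\ge0$ be superharmonic on $\mathbb D$, with $\omega\not\equiv\infty$. Such a function is integrable. For $f$ in the Hardy space $H^2$, whose norm is written $\|f\|_2$, put
$$
D(f)=\int_{\mathbb D}|f'|^2\,\omega\,dA,\qquad \|f\|^2=\|f\|_2^2+D(f),
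$$
allowing the value $+\infty$. The functions with $\|f\|<\infty$ form the Hilbert space $\mathcal D_\omega$.

An *invariant subspace* is a closed subspace $M\subset\mathcal D_\omega$ with $zM\subset M$. We write $I_M$ for the greatest common inner divisor of its nonzero elements. For $f\in\mathcal D_\omega$, we write $[f]$ for the closure in $\mathcal D_\omega$ of the polynomial multiples of $f$.

**Theorem.** *Let $M\neq\{0\}$ be an invariant subspace of $\mathcal D_\omega$. There is an outer function $f\in\mathcal D_\omega\cap H^\infty$ such that*
$$
M=I_MH^2\cap[f]=[I_Mf],
$$
*and both $f$ and $I_Mf$ are multipliers of $\mathcal D_\omega$ of norm at most one.*

This is Theorem 1 of [3], with the generator and the multiplier bound made explicit.

### Previous work

For $\omega=0$ this is Beurling's theorem. For harmonic $\omega$ the description is due to Richter and Sundberg [10], building on [7, 8, 9]. The only proof for general $\omega$ known to me is that of [3], which adapts [10]. It depends on four results:

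1. the representation $M=\phi\,\mathcal D_{\omega_\phi}$, where $\phi$ is the extremal function of $M$ and $\omega_\phi$ is a second superharmonic weight built from $\phi$;
2. the fact that extremal functions are multipliers;
3. the implication $|g|\le|f|\Rightarrow g\in[f]$, for $f,g\in\mathcal D_\omega$;
4. the inequality $D(f\wedge f^2)\le4D(f)$ for outer $f$, where $f\wedge f^2$ is the outer function with boundary modulus $\min(|f|,|f|^2)$.

The first three are quoted from Aleman's Habilitationsschrift [2]. The second can also be obtained, with norm one, from the complete Pick property [11, 6]. The fourth is derived in [3] from an entropy formula for $D$, together with results of Richter and Sundberg on the harmonic case. A second derivation there uses an earlier entropy inequality and an approximation theorem of Shimorin.

### What is new

The contribution is the proof. It assumes none of results 1–4.

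- The inequality of Lemma 1, which has a three-line proof, gives division by inner functions, concavity of the shift, and the only cut-off estimate we need.
- Proposition 3 proves $[\theta f]=\theta H^2\cap[f]$ with one explicit approximating sequence. It uses no extremal function, multiplier theorem, second weight or squared function. Thus results 1, 2 and 4 all disappear from this step.
- Two more applications of Lemma 1 show that the extremal function is bounded by one and is a contractive multiplier (Steps 1 and 2 of Proposition 4).

The spaces $\mathcal D_{\omega_\phi}$, result 4, Carleson-type formulas and local Dirichlet integrals at boundary points are never needed. The harmonic part of $\omega$ requires no separate treatment.

Several ingredients are known ideas, and are proved here in full. Estimating cut-offs through Poisson variances goes back to Aleman [1] and is also used in [3]. Lemma 2 follows the dilation method of [9, 2]. Steps 3 and 4 of Proposition 4 adapt the codimension-one argument of Richter and Shields [8] and Richter's wandering subspace argument [7].

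## 2. Classical facts

Write
$$
P_w(\zeta)=\frac{1-|w|^2}{|\zeta-w|^2},\qquad G(z,w)=\log\left|\frac{1-\bar wz}{z-w}\right|^2 .
$$
We use the following textbook facts.

**(H) Factorization** [5, Ch. II]. A nonzero $f\in H^2$ satisfies $\log|f|\in L^1(\mathbb T)$ and is the product of an inner and an outer function. If $f,v\in H^2$, $v$ is outer, and $|f|\le|v|$ a.e. on $\mathbb T$, then $|f|\le|v|$ in $\mathbb D$. For $f,g\in H^2$ with $f\ne0$, the function
$$
(f\vee g)(z)=\exp\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,\log\max(|f(\zeta)|,|g(\zeta)|)\,dm(\zeta)
\tag{1}
$$
is an outer function in $H^2$ with boundary modulus $\max(|f|,|g|)$. Here $f$ and $g$ need not be outer.

**(LP) The Littlewood–Paley identity** [5, §VI.3]. For $f\in H^2$ and $w\in\mathbb D$,
$$
V_w(f):=\int_{\mathbb T}|f|^2P_w\,dm-|f(w)|^2=\int_{\mathbb D}|f'(z)|^2G(z,w)\,dA(z).
$$

**(R) The Riesz decomposition** [4, §4.4]. A nonnegative superharmonic function on $\mathbb D$ that tends to $0$ at $\mathbb T$ equals $\int G(\cdot,w)\,d\mu(w)$ for some positive Radon measure $\mu$ on $\mathbb D$.

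**(W) Weak compactness.** If a norm-bounded sequence in a closed subspace $N\subset\mathcal D_\omega$ converges pointwise in $\mathbb D$ to $g$, then $g\in N$. Indeed, a subsequence converges weakly in $N$, and point evaluations are continuous.

The superharmonic functions $\min(\omega,\,n\log(1/|z|))$ tend to $0$ at $\mathbb T$ and increase to $\omega$. Let $\mu_n$ be their measures in (R). By (LP), Tonelli's theorem and monotone convergence,
$$
D(f)=\lim_{n\to\infty}\int_{\mathbb D}V_w(f)\,d\mu_n(w)\qquad(f\in H^2).
\tag{2}
$$

Put $Q_wf=(f-f(w))/(z-w)$. Since $V_w(f)$ is the variance of $f$ with respect to the probability measure $P_w\,dm$, and the mean is $f(w)$, we have
$$
\frac{V_w(f)}{1-|w|^2}=\|Q_wf\|_2^2=\min_{c\in\mathbb C}\int_{\mathbb T}\frac{|f(\zeta)-c|^2}{|\zeta-w|^2}\,dm(\zeta).
\tag{3}
$$
For example, $Q_w(zf)=f+wQ_wf$ gives $V_w(zf)\le2\|f\|_2^2V_w(z)+2V_w(f)$. Since $D(z)=\int\omega\,dA<\infty$, formula (2) shows that multiplication by $z$ is bounded on $\mathcal D_\omega$.

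## 3. Two lemmas

**Lemma 1.** *Let $a,b\in H^\infty$ satisfy $\max(|a|,|b|)=1$ a.e. on $\mathbb T$. Then, for every $h\in H^2$,*
$$
\|h\|^2+\|abh\|^2\le\|ah\|^2+\|bh\|^2 .
$$

*Proof.* The function
$$
|h|^2+|abh|^2-|ah|^2-|bh|^2=(1-|a|^2)(1-|b|^2)|h|^2
$$
vanishes a.e. on $\mathbb T$ and is nonnegative in $\mathbb D$. Hence the $H^2$ parts of the two sides are equal, and the definition of $V_w$ gives $V_w(h)+V_w(abh)\le V_w(ah)+V_w(bh)$. Apply (2). ∎

We record three special cases. Taking $(a,b)=(\theta,0)$ gives
$$
\|h\|\le\|\theta h\|\qquad(\theta\text{ inner},\ h\in H^2).
\tag{4}
$$
Taking $a=b=z$ shows that the sequence $n\mapsto\|z^nh\|^2$ is concave for $h\in\mathcal D_\omega$. Therefore
$$
\|z^nh\|^2\le\|h\|^2+n\big(\|zh\|^2-\|h\|^2\big)\qquad(h\in\mathcal D_\omega).
\tag{5}
$$
Finally take $h=f\vee g$, $a=f/h$ and $b=g/h$. The functions $a,b$ are bounded by (H), and we get
$$
\|f\vee g\|^2+\left\|\frac{fg}{f\vee g}\right\|^2\le\|f\|^2+\|g\|^2\qquad(f,g\in H^2,\ f\ne0).
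\tag{6}
$$

**Lemma 2.** *The polynomials are dense in $\mathcal D_\omega$. If $f\in\mathcal D_\omega$, $u\in H^\infty$ and $uf\in\mathcal D_\omega$, then $uf\in[f]$.*

*Proof.* For $u\in H^2$ and $0<r<1$, put $u_r(z)=u(rz)$. For each $f\in\mathcal D_\omega$, the series $\sum_n\hat u(n)r^nz^nf$ converges absolutely in $\mathcal D_\omega$, by (5). Thus $u_rf\in[f]$.

We have $(Q_wu_r)(z)=r(Q_{rw}u)(rz)$. Also, for $\zeta\in\mathbb T$,
$$
|\zeta-rw|^2-r^2|\zeta-w|^2=(1-r)\big(1+r-2r\operatorname{Re}(\bar\zeta w)\big)\ge0 .
$$
Using (3) at the point $rw$, with $c=u(w)$, we obtain
$$
\|Q_wu_r\|_2^2\le r^2\|Q_{rw}u\|_2^2
\le r^2\int_{\mathbb T}\frac{|u(\zeta)-u(w)|^2}{|\zeta-rw|^2}\,dm(\zeta)\le\|Q_wu\|_2^2 .
\tag{7}
$$
By (2) and (3), $\|u_r\|\le\|u\|$. Since $u_r\in[1]$, (W) shows that every $u\in\mathcal D_\omega$ lies in $[1]$. This is the first assertion.

For the second, we may assume $|u|\le1$. Apply the product rule $Q_w(uf)=uQ_wf+f(w)Q_wu$ first to $u_r$, using (7), and then to $u$:
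$$
\|Q_w(u_rf)\|_2\le\|Q_wf\|_2+|f(w)|\,\|Q_wu\|_2\le2\|Q_wf\|_2+\|Q_w(uf)\|_2 .
$$
By (2) and (3), $D(u_rf)\le8D(f)+2D(uf)$. Also $\|u_rf\|_2\le\|f\|_2$. Letting $r\to1$ and using (W) gives $uf\in[f]$. ∎

## 4. Separating the inner factor

**Proposition 3.** *Let $\theta$ be inner and $f\in H^2$ be outer, with $\theta f\in\mathcal D_\omega$. Then $f\in\mathcal D_\omega$ and*
$$
[\theta f]=\theta H^2\cap[f].
$$

*Proof.* By (4), $f\in\mathcal D_\omega$. The right side is an invariant subspace, and it contains $\theta f$ by Lemma 2. So it contains $[\theta f]$.

Conversely, let $g\in\theta H^2\cap[f]$. Choose polynomials $p_n$ with $p_nf\to g$ in $\mathcal D_\omega$ and, after passing to a subsequence, a.e. on $\mathbb T$. Define
$$
f_n=f\vee(p_nf),\qquad g_n=\frac{f_n\,g}{f_n\vee g}.
$$
By (W), it suffices to check the following three properties.

*The $g_n$ are bounded in norm.* Two applications of (6) give
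$$
\|g_n\|^2\le\|f_n\|^2+\|g\|^2\le\|f\|^2+\|p_nf\|^2+\|g\|^2 .
$$

*Each $g_n$ lies in $[\theta f]$.* Write
$$
\frac{g_n}{\theta f}=\frac{g/\theta}{f_n\vee g}\cdot\frac{f_n}{f}.
$$
On the right, both numerators lie in $H^2$ and both denominators are outer. By (H), the first factor is bounded by $1$ and the second by $\max(1,\|p_n\|_\infty)$. Now apply Lemma 2.

*The $g_n$ converge pointwise to $g$.* On $\mathbb T$,
$$
\log\frac{|f_n\vee g|}{|f_n|}=\log^+\frac{|g|}{\max(|f|,|p_nf|)} .
$$
This tends to $0$ a.e. and is dominated by $\log^+|g/f|\in L^1(\mathbb T)$. By (1) and dominated convergence, $(f_n\vee g)/f_n\to1$ pointwise in $\mathbb D$. ∎

## 5. A generator that is a multiplier

**Proposition 4.** *Every invariant subspace $M\ne\{0\}$ equals $[\phi]$ for some $\phi\in M$ such that $|\phi|\le1$ and $\|\phi h\|\le\|h\|$ for all $h\in\mathcal D_\omega$.*

*Proof.* Let $k\ge0$ be the largest integer with $M\subset z^kH^2$, and put $M_0=M\cap z^{k+1}H^2$. This is the kernel in $M$ of the $k$-th Taylor coefficient. So $M_0$ is closed, has codimension one in $M$, and contains $zM$. Let $\phi\in M$ be a unit vector orthogonal to $M_0$.

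**Step 1: $|\phi|\le1$.** Let $v=1\vee\phi$, so that $|v|\ge1$ in $\mathbb D$. By (6),
$$
\|v\|^2+\|\phi/v\|^2\le2 .
$$
In particular $\phi/v\in M$, by Lemma 2. The difference $\phi/v-\phi/v(0)$ lies in $M_0$ and so is orthogonal to $\phi$. Hence $\|\phi/v\|\ge1/v(0)$. Since also $\|v\|\ge v(0)$, we get
$$
v(0)^2+v(0)^{-2}\le2 ,
$$
which forces $v(0)=1$. By (1) this says $\int_{\mathbb T}\log^+|\phi|\,dm=0$. Thus $|\phi|\le1$ a.e. on $\mathbb T$, and hence in $\mathbb D$.

**Step 2: $\phi h\in[\phi]$ and $\|\phi h\|\le\|h\|$ for all $h\in\mathcal D_\omega$.** For a polynomial $p$, put $E(p)=\|p\|^2-\|\phi p\|^2$, and write $p=p(0)+zq$. Since $1\perp zq$, $\phi\perp zq\phi$ and $\|1\|=\|\phi\|=1$, we have $E(p)=E(zq)$.

By Step 1, Lemma 1 applies with $(a,b,h)=(z,\phi,q)$. It says exactly that $E(zq)\ge E(q)$. As $E$ vanishes on constants, induction on the degree gives $E(p)\ge0$.

Given $h\in\mathcal D_\omega$, Lemma 2 provides polynomials $p_n\to h$. Then $(\phi p_n)$ is a Cauchy sequence in $[\phi]$ with pointwise limit $\phi h$, and both claims follow.

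**Step 3: $M_0=zM$.** Let $g=z^{k+1}h\in M_0$. By (4), both $h$ and $g/z$ belong to $\mathcal D_\omega$. Write $\phi=z^k(c+zu)$, where $c\neq0$ and, by Step 1, $u\in H^\infty$. Then
$$
\phi h=c\,\frac gz+ug .
$$
By Step 2, $\phi h\in M$. The identity therefore shows that $ug\in\mathcal D_\omega$, and so $ug\in M$ by Lemma 2. The same identity now gives $g/z\in M$.

**Step 4: $M=[\phi]$.** Let $g_0\in M$. By Step 3, $M$ is the orthogonal sum $\mathbb C\phi\oplus zM$. We can therefore write, successively,
$$
g_{n-1}=c_{n-1}\phi+zg_n,\qquad g_n\in M,\qquad\|zg_n\|\le\|g_{n-1}\|\qquad(n\ge1).
$$
Put $d_n=\|zg_n\|^2-\|g_n\|^2$. By (4),
$$
0\le d_n\le\|g_{n-1}\|^2-\|g_n\|^2 .
$$
Thus $\|g_n\|\le\|g_0\|$ and $\sum d_n<\infty$. In particular $nd_n\le1$ for infinitely many $n$. For these $n$, (5) gives $\|z^ng_n\|^2\le\|g_0\|^2+1$. Moreover $z^ng_n\to0$ pointwise in $\mathbb D$, because $(g_n)$ is bounded in $H^2$.

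Hence the functions
$$
g_0-z^ng_n=\sum_{j<n}c_jz^j\phi\in[\phi]
$$
converge pointwise to $g_0$ and have a norm-bounded subsequence. By (W), $g_0\in[\phi]$. ∎

## 6. Proof of the Theorem

Take $\phi$ from Proposition 4, and factor it as $\phi=\theta f$ with $\theta$ inner and $f$ outer. Then $|f|\le1$. By Proposition 3, $f\in\mathcal D_\omega$ and
$$
M=[\theta f]=\theta H^2\cap[f].
$$
The function $\theta$ divides every element of $M$ and is the inner factor of $\phi\in M$. So $\theta=I_M$, after absorbing a unimodular constant into $f$. Finally, (4) and Proposition 4 give
$$
\|fh\|\le\|I_Mfh\|\le\|h\|\qquad(h\in\mathcal D_\omega).
$$
Thus $f$ and $I_Mf$ are multipliers of norm at most one. ∎

## References

[1] A. Aleman, Hilbert spaces of analytic functions between the Hardy and the Dirichlet space, *Proc. Amer. Math. Soc.* 115 (1992), 97–104.

[2] A. Aleman, *The multiplication operator on Hilbert spaces of analytic functions*, Habilitationsschrift, FernUniversität Hagen, 1993.

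[3] H. Bahajji-El Idrissi, O. El-Fallah, Y. Elmadani and A. Hanine, Superharmonically weighted Dirichlet spaces, arXiv:2605.13787 (2026).

[4] D. H. Armitage and S. J. Gardiner, *Classical Potential Theory*, Springer, 2001.

[5] J. B. Garnett, *Bounded Analytic Functions*, revised first edition, Springer, 2007.

[6] S. McCullough and T. T. Trent, Invariant subspaces and Nevanlinna–Pick kernels, *J. Funct. Anal.* 178 (2000), 226–249.

[7] S. Richter, Invariant subspaces of the Dirichlet shift, *J. Reine Angew. Math.* 386 (1988), 205–220.

[8] S. Richter and A. Shields, Bounded analytic functions in the Dirichlet space, *Math. Z.* 198 (1988), 151–159.

[9] S. Richter and C. Sundberg, A formula for the local Dirichlet integral, *Michigan Math. J.* 38 (1991), 355–379.

[10] S. Richter and C. Sundberg, Multipliers and invariant subspaces in the Dirichlet space, *J. Operator Theory* 28 (1992), 167–186.

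[11] S. Shimorin, Complete Nevanlinna–Pick property of Dirichlet-type spaces, *J. Funct. Anal.* 191 (2002), 276–296.
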